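\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\wrap}{\mathrm{wrap}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Planar separators and crossing numbers of satellite links}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a way to recover a small diagram of a knot $K$ from a diagram of one of its satellites. A recursive separator decomposition of the given diagram cuts the exterior of $K$ along planar surfaces. We cap these off to spheres and draw $K$ one region at a time.

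As a consequence, a link with $w\geq 3$ components, each running essentially around $K$, has crossing number $\Omega(w^2c(K)^{2/3})$. This applies to $w$ parallel copies of any knot, with any framing. The dependence on $w$ is optimal, while the exponent of $c(K)$ is expected to be $1$. Earlier bounds with the factor $w^2$ involved the genus of $K$ or held for special classes of knots. We also prove that the treewidth of any satellite knot is at least a constant times its wrapping number times the treewidth of its companion, which is tight.
\end{abstract}

\section{Introduction}

The behavior of knot invariants under the satellite construction has been studied since the work of Schubert \cite{Schubert}. Let $V$ be a tubular neighborhood of a non-trivial knot $K$, and let $L\subset V$ be a knot or link. The {\em wrapping number} of $L$ is the least number of points in which it meets a meridian disc of $V$. When this number is positive we say that $L$ is {\em essential} in $V$, and call $K$ its {\em companion}. Schubert proved that a satellite knot with wrapping number $w$ has at least $w$ times the bridge number of its companion.

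For the crossing number $c(\cdot)$ one expects the factor $w^2$, because in the obvious diagram each crossing of $K$ becomes a $w\times w$ array. The question of how $c(L)$ depends on $c(K)$ appears in Kirby's list \cite[Problem 1.67]{Kirby}; see \cite{Ketchell} for a recent account of its quadratic form.

\medskip
\noindent{\bf Lower bounds for satellites.}
Freedman and He \cite{FH} proved that the crossing number of a satellite is at least the genus of $K$ times the square of the winding number. They conjectured that the genus can be replaced by $c(K)$. When $K$ is adequate, polynomial invariants give bounds of order $w^2c(K)$; see Stoimenow \cite{Stoimenow}, Jim\'enez Pascual \cite{JP}, and Kalfagianni and McConkey \cite{KM}.

For arbitrary companions, Lackenby \cite{Lac09,Lac14} used normal surfaces to show that every satellite knot has crossing number at least $10^{-13}c(K)$. Recently, Ketchell \cite{Ketchell} proved the lower bound $\frac25(w^2c(K))^{1/11}$ for satellite knots. He also obtained a bound of order $(w^2c(K))^{1/10}$ for links whose companion torus is a JSJ torus.

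\medskip
\noindent{\bf Satellite links and our contribution.}
The basic test case for the factor $w^2$ is the link formed by $w$ parallel copies of $K$. We obtain this factor for every companion, and the components need not be parallel.

\begin{theorem}[Satellite links]\label{thm:main}
There is a universal constant $\eps>0$ such that the following holds. Let $K$ be a non-trivial knot with tubular neighborhood $V$. If $L\subset V$ has $w\geq 3$ components, each of them essential in $V$, then
$$c(L)\geq \eps\, w^2\, c(K)^{2/3}.$$
\end{theorem}

The power of $w$ cannot be raised; see Remark \ref{rem:tight}. Applying Lackenby's theorem to each component gives $c(L)=\Omega(w\,c(K))$, and Theorem \ref{thm:main} is stronger when $w\gg c(K)^{1/3}$.

The theorem falls short of the full quadratic problem in two respects. The exponent of $c(K)$ is $2/3$ and not $1$. Also, $w$ counts components, so the theorem says nothing about a single knot which wraps $w$ times around $K$. The loss in the exponent comes only from the treewidth $\tw(D)$ of the $4$-regular graph underlying a diagram $D$.

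\begin{theorem}[Diagrams of small treewidth]\label{thm:diagram}
Let $K$ and $L$ be as in Theorem \ref{thm:main}. If $D$ is a diagram of $L$ with $N$ crossings, then
$$c(K)=O\left(\frac{N}{w^2}\cdot\frac{\tw(D)}{w}\right).$$
\end{theorem}

For instance, a closed braid diagram of $L$ on $O(w)$ strands needs $\Omega(w^2c(K))$ crossings.

\medskip
\noindent{\bf The treewidth of satellites.}
The treewidth $\tw(K)$ of a knot is the least treewidth of its diagrams. De Mesmay, Purcell, Schleimer, and Sedgwick \cite{dMPSS} showed that it is unbounded, and Lunel and de Mesmay \cite{LdM} bounded it from below by the representativity. For the trunk, which is a linear analog of treewidth, Kavi, Wu, and Li \cite{KWL} proved inequalities in the style of Schubert's. Our construction gives one for treewidth.

\begin{theorem}[Treewidth]\label{thm:tw}
If $S$ is a satellite knot with companion $K$ and wrapping number $w$, then $\tw(S)=\Omega(w\cdot\tw(K))$.
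\end{theorem}

\subsection{Outline of our approach}

Suppose that $L$ consists of $w$ parallel copies of $K$ and is drawn with $N$ crossings.

\medskip
\noindent{\bf Sampling components.}
As in the probabilistic proof of the crossing inequality for graphs (see \cite{AZ}), we keep only a random sample, here of three components. A crossing between two different components survives with probability $O(1/w^2)$. But a crossing of a component with itself survives with probability about $1/w$, and almost all crossings may be of this kind. We therefore need a drawing of $K$ which pays nothing in parts of the diagram missed by one of the three components.

\medskip
\noindent{\bf Rebuilding the solid torus.}
As in \cite{dMPSS,LdM}, separators of the diagram give spheres which meet $L$ in few points. We keep only the parts of these spheres lying outside $V$, and we cap each boundary circle with its own disc. This yields a large number of new spheres. Each meets $K$ no more often than the old sphere met {\em any one} of the sampled components. The count of innermost meridians behind this is classical \cite{Schubert,Schultens,KWL}, and manifolds presented by planar surfaces were studied by Scharlemann and Schultens \cite{SS}.

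\medskip
\noindent{\bf Bounding the twisting.}
It remains to control how the strands of $K$ braid between consecutive spheres. We record their position by a spanning tree in a spine of each planar surface. Changing one edge of the tree costs at most $k^2$ crossings when there are $k$ strands. We have no useful bound on the number of spheres. However, most of the surfaces consist of parallel strips, as in the parallelity bundles of Lackenby \cite{Lac09,Lac14}. An Euler characteristic count then shows that the tree rarely has to change.

A separator which cuts the three components $h_1,h_2,h_3$ times turns out to cost $O(h_1h_2h_3)$ crossings. This expression is linear in each component, so its expectation gains the factor $w^{-3}$.

\subsection{Preliminaries}

We write $A\lesssim B$ when $A\leq CB$ for a universal constant $C$. All links and surfaces are tame.

\subsubsection{Satellites}

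Throughout, $K$ is a non-trivial knot, $V$ is a closed tubular neighborhood of $K$, $T=\partial V$, and $X$ is the closure of $S^3\setminus V$. Both $V$ and $X$ are irreducible. We write $\wrap(J)$ for the wrapping number of a link $J\subset V$. An essential link lies in no ball in $V$, and $T$ is incompressible in its complement. The loop theorem gives the following.

\begin{fact}\label{fact:inj}
If $J$ is essential in $V$, then a simple closed curve on $T$ which is null-homotopic in $S^3\setminus J$ bounds a disc in $T$.
\end{fact}

A link whose components are all essential is non-trivial and non-split. Each of its diagrams is thus a connected $4$-regular plane graph, possibly with loops and multiple edges.

We identify $S^3$ minus two poles with $S^2\times\R$, and we project to the first factor. Once $T$ is disjoint from the poles, we rescale so that $T$ and the link lie in the interior of $Q=S^2\times[-1,1]$. Put
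$$Y=X\cap Q.$$
Then $Y$ is $X$ with at most two open balls removed, and $\partial Y$ consists of $T$ and at most two spheres.

\subsubsection{Separators}

We need two standard properties of treewidth, from \cite{RS} and \cite{LT} respectively.

\begin{fact}\label{fact:sep}
For any graph $G$ with non-negative vertex weights, one can delete at most $\tw(G)+1$ vertices so that every remaining component has at most half of the total weight. There is a constant $c_0$ such that $\tw(G)+1\leq c_0\sqrt n$ for every planar graph with $n\geq1$ vertices.
\end{fact}

\section{Diagrams from planar surfaces}\label{sec:slices}

In this section we reduce the problem of drawing $K$ to that of cutting $Y$ into simple pieces.

\subsection{Markings}

Let $\Sigma$ be a sphere transverse to $K$, and call the points of $\Sigma\cap K$ {\em punctures}. Their number is even. A {\em marking} of $\Sigma$ is a closed disc in $\Sigma$ with all punctures on its boundary, up to isotopy fixing the punctures. A tree in $\Sigma$ which has every puncture as a leaf can be thickened to a marking. A sphere with at most two punctures has only one marking.

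A {\em model} is the complement in $S^3$ of finitely many disjoint round balls centered on the equatorial sphere. By Alexander's theorem, every region $R\subseteq S^3$ bounded by disjoint spheres is homeomorphic to a model. Suppose that these spheres are marked. Consider the orientation-preserving homeomorphisms from $R$ to a model which take the markings to upper hemispheres. The {\em cost} of $R$ is the least number of crossings in a diagram, on the holed equatorial sphere, of the image of $K\cap R$ under such a map. The cost of $S^3$ is $c(K)$, and a region disjoint from $K$ has cost zero.

\begin{lemma}[Gluing]\label{lem:glue}
If disjoint marked spheres cut a region into smaller regions, then its cost is at most the sum of their costs.
\end{lemma}

\begin{proof}
Spheres separate, so it suffices to glue two models along one sphere. The gluing map preserves upper hemispheres. Hence it is isotopic, without changing it on the equator, to the suspension of a homeomorphism of the equator. The union is then a model, and the two diagrams fit together.
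\end{proof}

Two trees differ by an {\em exchange} if they are obtained from the same two-component forest by adding arcs with disjoint interiors.

\begin{lemma}[Exchange]\label{lem:exchange}
Consider a region $\Sigma\times[0,1]$ which meets $K$ in $k$ vertical arcs. If its ends are marked by trees which differ by an exchange, then its cost is at most $k^2$. The cost is zero if $k\leq2$.
\end{lemma}

\begin{proof}
Thicken the two components of the forest to discs $\Delta_1,\Delta_2$, with $k_1$ and $k_2$ punctures on their boundaries. The added arcs are disjoint spanning arcs of the annulus between these discs. So one is carried to the other by sliding its endpoint on $\partial\Delta_i$ past at most $k_i$ punctures, for $i=1,2$. A slide past one puncture of $\Delta_i$ moves that strand across the other $k_i-1$ strands of $\Delta_i$. The total is at most $k_1^2+k_2^2\leq k^2$. For $k\leq 2$ the markings coincide.
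\end{proof}

\subsection{Slices}

\begin{definition}
A {\em slice} is a connected planar surface $P$ with non-empty boundary, properly embedded in $Y$, such that each circle of $\partial P$ is a meridian of $V$ or bounds a disc in $\partial Y$. Its {\em weight} is the number of meridians in $\partial P$.
\end{definition}

\begin{lemma}[Weight]\label{lem:weight}
Let $\Phi$ be a connected planar surface with non-empty boundary, properly embedded in $Q$ and transverse to $T$. Let $J$ be an essential link. Then every component of $\Phi\cap Y$ is a slice of weight at most $|\Phi\cap J|/\wrap(J)$.
\end{lemma}

\begin{proof}
Complete $\Phi$ to a sphere $\Sigma$ by adding disjoint discs outside $Q$. Suppose that a disc $E\subset\Sigma$ is bounded by a circle of $\Sigma\cap T$ which is essential on $T$. Let $E'\subseteq E$ be an innermost such disc. Every circle of $T$ in the interior of $E'$ bounds a disc in $T$. We remove these circles by repeatedly surgering $E'$ along an innermost disc of $T$, which creates no intersections with $J$. The result is a compressing disc for $T$. Since $K$ is non-trivial, it is a meridian disc of $V$.

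It follows that all essential circles of $\Sigma\cap T$ are meridians, and that $|E\cap J|\geq\wrap(J)$. The meridians on the boundary of one component of $\Phi\cap Y$ bound disjoint discs in $\Sigma$, which gives the estimate.
\end{proof}

A {\em slicing} is a finite family of disjoint slices, at least one of which has positive weight. It cuts $Y$ into {\em pieces}. We cap off all boundary circles of a slicing by disjoint discs outside $Y$, as follows. Write $V=D^2\times S^1$ so that the meridians bound discs $D^2\times\{\theta\}$, and take $K=\{0\}\times S^1$. For each remaining circle, push a disc that it bounds in $\partial Y$ slightly out of $Y$, choosing these discs in $\partial Y$ to be nested or disjoint.

Each slice $P$ becomes a sphere $\hat P$ with one puncture for each of its meridians. The discs cut the complement of $Y$ into balls, and each ball meets $K$ in nothing or in one unknotted arc. Thus each piece $M$ becomes a region $\hat M$, obtained by attaching one ball along each component of $M\cap\partial Y$. Every such component has zero or two meridians on its boundary.

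An unknotted arc in a ball is determined up to isotopy by its endpoints. Therefore the pair $(\hat M,K\cap\hat M)$ depends only on $M$, its slices, and which boundary circles are meridians. It does not depend on how $M$ sits in $S^3$.

\subsection{Spines and bands}

A {\em spine} of a slice $P$ is a graph $\Gamma$ of which $P$ is a regular neighborhood. The faces of $\Gamma$ in $\hat P$ are discs, one for each circle of $\partial P$. A marking is {\em adapted} to $\Gamma$ if it is given by a spanning tree of a subdivision of $\Gamma$, together with one {\em leg} for each puncture, joining it within its face to a vertex.

With one exchange we can put a given non-loop edge into the spanning tree, take a given non-bridge edge out of it, or move a leg to any corner of its face. Contracting a tree edge does not change the marking, and neither does expanding a vertex into a tree edge. Hence a contraction or expansion of the spine costs at most one exchange.

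A {\em band piece} has the form $M=P'\times[0,1]$, where $P'$ is connected and is obtained from a surface $P$ by attaching a band to $\partial P$. Its slices are $P'\times\{1\}$ and the one or two components of $P\times\{0\}$. The rest of $\partial M$ lies in $\partial Y$.

\begin{lemma}[Bands]\label{lem:band}
Let $M$ be a band piece. Let $\Gamma$ be a spine of $P$, and let $\Gamma\cup e$ be a spine of $P'$, where the edge $e$ runs through the band. Suppose that adapted markings are given at either end of $M$. After at most three exchanges, they can be completed by adapted markings at the other end so that $\hat M$ has cost zero.
\end{lemma}

\begin{proof}
The band turns one boundary circle $C$ into two circles $C_1,C_2$, or conversely. Zero or two of these three are meridians. We arrange the following.
\begin{itemize}
\item The spanning tree of $\Gamma\cup e$ is the spanning forest of $\Gamma$, with $e$ added if $e$ is a bridge.
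\item Each meridian other than $C,C_1,C_2$ has the same leg at both ends.
\item If $C$ and $C_i$ are meridians, they have the same leg, ending at a corner next to $e$.
\item If $C_1$ and $C_2$ are meridians, their legs end at corners next to $e$. These corners are at the same end of $e$ unless $e$ is a bridge.
\end{itemize}
Starting from either end, this takes at most one exchange for the tree and two for the legs.

Suppose that $e$ is not a bridge. Then $\hat M\cong\hat P'\times[0,1]$, where the cap of $C$ is identified with the union of the band and the caps of $C_1,C_2$. If $C_1$ and $C_2$ are not both meridians, then $K\cap\hat M$ is vertical and the two markings agree. Otherwise there is one further arc. It is parallel to the arc in $\hat P'$ which joins the two new punctures and crosses $\Gamma\cup e$ once, in $e$. By the choice of legs, the latter arc is isotopic to a segment of the boundary of the marking. So there are no crossings.

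Suppose that $e$ is a bridge, and write $P=P_1\sqcup P_2$. Then $\hat M$ is obtained from $(\hat P_1\sqcup\hat P_2)\times[0,1]$ by attaching a $1$-handle at the top. The two halves of $e$ lead from the trees to the feet of this handle. We may therefore center the feet on the boundaries of the two marking discs, and the top marking is the boundary connected sum of these discs along the handle. This identifies $\hat M$ with a model. Again $K\cap \hat M$ is vertical unless $C_1$ and $C_2$ are both meridians. In that case we center the feet at their punctures, and the exceptional arc consists of two vertical segments and the core of the handle. There are no crossings in either case.
\end{proof}

\section{Recursive separators}\label{sec:order}

We will sweep out a diagram by starting with its vertices and adding its edges one at a time. The order comes from separators which balance both the vertices of a set and the edges leaving it. Balancing two weights at once is a standard device in graph layout; see, e.g., \cite{BL}.

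\begin{lemma}[Edge order]\label{lem:order}
Let $G$ be a planar graph with $N$ vertices and maximum degree $4$, and put $\tau=\tw(G)+1$. The edges of $G$ can be added in consecutive stages, indexed by sets $U\subseteq V(G)$, so that the following holds. Here $H_U$ denotes the set of edges which meet $U$ and have not been added before stage $U$.
\begin{enumerate}
\item The edges added in stage $U$ have both ends in $U$, and no edge leaving $U$ is added earlier.
\item $|H_U|\leq24\tau$ for every stage $U$.
\item $\sum_U|H_U|^3\lesssim N\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U=V(G)$. Given $U$, let $b_U$ be the number of edges leaving it, and put $s_U=\min(\tau,c_0\sqrt{|U|})$. Apply Fact \ref{fact:sep} to $G[U]$ twice. First use unit weights, and then weight each vertex by the number of its edges that leave $U$. Let $C_U$ be the union of the two separators, so that $|C_U|\leq2s_U$.

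The {\em children} of $U$ are the vertex sets of the components of $G[U]-C_U$. We process them recursively. Then, in stage $U$, we add the edges of $G[U]$ which meet $C_U$. This gives the first property.

Every child $U'$ has $|U'|\leq|U|/2$, and
\begin{equation}\label{eq:children}
b_{U'}\leq \frac{b_U}{2}+8s_U,\qquad\qquad \sum_{U'}b_{U'}\leq|H_U|\leq b_U+8s_U.
\end{equation}
Since $b_{V(G)}=0$, induction gives $b_U\leq16\tau$, and the second property follows.

By \eqref{eq:children},
$$\sum_{U'}b_{U'}^3\leq\left(\frac{b_U}2+8s_U\right)^2(b_U+8s_U)\leq\frac12b_U^3+O(s_U^3).$$
Summing over $U$ yields $\sum_Ub_U^3\lesssim\sum_Us_U^3$. Consequently,
$$\sum_U|H_U|^3\lesssim\sum_Us_U^3\lesssim\sum_{v\in V(G)}\ \sum_{U\ni v}\min\left(\sqrt{|U|},\frac{\tau^3}{|U|}\right).$$
The sets containing $v$ form a chain whose sizes at least halve at each step. So the inner sum is $O(\tau)$.
\end{proof}

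\section{A crossing bound from three components}\label{sec:three}

We come to the central estimate. Let $L\subset V$ be a link whose components are all essential, and let $G$ be the graph of a diagram of $L$. Fix the stages given by Lemma \ref{lem:order}.

\begin{theorem}[Three components]\label{thm:three}
Let $L_1,L_2,L_3$ be distinct components of $L$, and let $h_i(U)$ be the number of edges of $H_U$ which belong to $L_i$. Then
$$c(K)\lesssim\sum_Uh_1(U)\,h_2(U)\,h_3(U).$$
\end{theorem}

\begin{proof}
Put $J=L_1\cup L_2\cup L_3$. We discard the other components of $L$, but keep the graph $G$.

\medskip
\noindent{\bf Normal position.}
Draw the dual graph $G^*$ in $S^2$. Over each vertex of $G^*$ lies a vertical line. Over the edge dual to $e\in E(G)$ lies a vertical {\em wall} $W_e$, which meets $J$ at most once. Isotope $T$ in $S^3\setminus J$ so that it misses the poles and is transverse to the lines and walls. Subject to this, first minimize its number of intersections with the lines, and then the number of circles in which it meets the walls.

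We claim that there are no such circles. A circle in a wall bounds a disc there which misses some $L_i$. By Fact \ref{fact:inj}, it also bounds a disc in $T$. Its linking number with each $L_i$ is then zero, so the disc in the wall misses $J$. For an innermost circle, the two discs together bound a ball in $V$ or in $X$. This ball contains no $L_i$, and an isotopy across it contradicts minimality.

Similarly, an arc of $T\cap W_e$ with both ends on the same line must cut off a disc which meets $J$. Otherwise we could push an outermost such arc across the line and remove two intersection points. Hence these returning arcs are nested around the point $J\cap W_e$, and all other arcs cross the wall from side to side.

Now pass to $Q$ and $Y$. Each component of $Y\cap W_e$ is a polygon. Its sides are alternately {\em vertical}, lying on the lines, and {\em outer}, lying in $\partial Y$. The innermost disc around $J\cap W_e$ lies in $V$. Thus all these polygons are rectangles, with the possible exception of one hexagon. A hexagon can occur only if $e$ belongs to $J$.

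\medskip
\noindent{\bf The slicing.}
Thicken $G^*$ slightly. This divides $S^2$ into small {\em face discs} around the vertices of $G^*$, thin ribbons along its edges, and one {\em crossing disc} around each vertex of $G$. We may assume that $T$ is horizontal over the face discs. We may also assume that the part of $Q$ over the ribbon of $e$ is a product $W_e\times[0,1]$, in which $Y$ and $J$ are products.

Let $Y_0$ be the part of $Y$ over the crossing discs. In each {\em step} we attach one block $F\times[0,1]$, where $F$ is a polygon of some $Y\cap W_e$. We treat the edges $e$ in the order of Lemma \ref{lem:order}. The regions of $W_e\setminus T$ form a tree, which we root at the top region. Within $W_e$, we treat the polygons in order of distance from the root.

This gives submanifolds $Y_0\subset Y_1\subset\cdots\subset Y_m$, and what remains of $Y$ lies over the face discs. By shrinking each $Y_j$ slightly, we regard their frontiers in $Y$ as disjoint.

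A step can be carried out by band moves. First attach $F^0\times[0,1]$, where $F^0\subset F$ is a small half-disc on the outer side facing the root. (For the root itself, use the top side.) This adds a band to the frontier. Then extend $F^0$ along an arc to each of the one or two other outer sides. Each extension cuts the frontier along an arc, which is the reverse of adding a band. The rest of the block is a collar. Thus a step consists of two or three band pieces, together with products.

For a stage $U$, write
$$h=h_1(U)+h_2(U)+h_3(U),\qquad\qquad k=2\min_ih_i(U).$$

\begin{claim}\label{claim:weight}
Every frontier component involved in stage $U$, including those between band moves, is a slice of weight at most $k$.
\end{claim}

\begin{proof}
Let $B\subset S^2$ be the union of the crossing discs of $U$ and the completed ribbons between them, and let $e$ be the current edge. By our choice of order, the part of $Y\cap W_e$ attached so far equals $Y\cap W'$ for some disc $W'\subset W_e$. This disc meets the top of the wall in one arc and the bottom in at most one arc, and its frontier can be taken transverse to $T$ and disjoint from $J$.

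Let $\Phi$ be the frontier in $Q$ of $(B\times[-1,1])\cup(W'\times[0,1])$. It is obtained from the annuli $\partial B\times[-1,1]$ by attaching a band to their top circles, and possibly cutting along an arc. Since it is orientable, it is planar. It meets $L_i$ only in the two copies of each wall $W_f$ with $f\in H_U$ belonging to $L_i$. Hence $|\Phi\cap L_i|\leq2h_i(U)$. The components in question are components of $\Phi\cap Y$, so Lemma \ref{lem:weight} applies with each $L_i$.
\end{proof}

The part of $Q$ over a crossing disc or a face disc is a ball which misses some $L_i$, since a crossing involves at most two components. By Fact \ref{fact:inj}, this ball contains no meridian of $T$.

It follows that some slice has positive weight. Otherwise, cutting $T$ along all the boundary circles would leave a torus with holes. This cannot lie in a band piece or a product, as these meet $\partial Y$ in planar surfaces. It cannot lie in one of the balls just considered, as it contains a meridian.

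So we have a slicing. The pieces over the crossing discs and the face discs become regions disjoint from $K$, and they cost nothing.

\medskip
\noindent{\bf The cost of a step.}
The frontier of $Y_j$ is tiled by two copies of each polygon not yet attached, and by further rectangles lying over the boundaries of the face discs. The tiles meet along vertical sides. A {\em strip} is a maximal chain of rectangles. It is {\em open} if it ends at hexagons. Otherwise it is {\em closed}, and then it is an annular component of the frontier. The {\em standard spine} consists of a tripod in each hexagon and the center line of each strip.

We choose markings adapted to the standard spines, for $j=0,1,\ldots,m$ in turn. Components not involved in a step keep their markings, at no cost.

Consider a step in stage $U$. After sliding subdivision points along the strips, we may assume that each copy of $F$ contains $O(1)$ vertices of the spine. The first band joins the two copies into a disc, in which the spine is a tree with at most six leaves. Each later cut is along an arc in this disc. Using $O(1)$ contractions and expansions, we make that arc dual to an edge. At the end we restore the standard spine in the same way. By Lemmas \ref{lem:exchange} and \ref{lem:band} and Claim \ref{claim:weight},
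\begin{equation}\label{eq:step}
\text{each step in stage $U$ costs $O(k^2)$.}
\end{equation}

We have no bound on the number of steps, so we must show that most of them are free. Attaching a rectangular block performs a saddle move on the center lines of the strips. There are four types.
\begin{enumerate}
\item[(A)] All strips involved, before and after, are closed.
\item[(B)] An open strip absorbs or splits off a closed strip of weight zero.
\item[(C)] An open strip absorbs or splits off a closed strip of positive weight.
\item[(D)] All strips involved, before and after, are open.
\end{enumerate}

\begin{claim}\label{claim:free}
In a step of type (A) or (B), the new adapted markings can be chosen so that the cost is zero.
\end{claim}

\begin{proof}
In type (A), every slice involved is an annulus or, between the two band moves, a pair of pants. Weights are even, so they are at most $2$, and all exchanges are free.

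In type (B) we omit the intermediate slice. By symmetry, suppose that a slice $P$ absorbs the closed strip $O$ and becomes $P'$. Let $M$ be the piece between them. Away from the open strip, $M$ is a product. The remaining part of $M$ is $\Omega\times I$. Here $I$ is the interval running across the strips, and $\Omega$ is a square with one hole, whose boundary circle times $I$ is $O$.

Filling this hole turns $M$ into $P\times[0,1]$. The product structure carries the standard spine of $P$ to that of $P'$. It also carries meridians to meridians, because both circles of $\partial O$ bound discs in $\partial Y$. Hence $\hat M$ is $\hat P\times[0,1]$ with a ball disjoint from $K$ removed, and $K$ is vertical in it. We transport the marking along the product.
\end{proof}

\begin{claim}\label{claim:count}
Stage $U$ has at most $22h$ steps which are not of type (A) or (B).
\end{claim}

\begin{proof}
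At most $h$ steps attach a hexagon. When the stage begins, the frontier over $U$ contains at most $2h$ hexagons and hence at most $3h$ open strips. The outer sides of these strips form at most $6h$ arcs in $\partial Y$, with at most $12h$ endpoints.

Let $A\subset\partial Y$ be the compact subsurface swept out during the stage by the outer sides of the open strips over $U$. Whenever a closed strip is absorbed by or produced from open strips, we end $A$ at the two boundary circles of that closed strip. We call these circles {\em holes}. Let $A^+$ be the abstract surface obtained from $A$ by filling each hole with a disc.

Initially $A^+$ consists of at most $6h$ discs. A step of type (A) has no effect on it. A step of type (B) or (C) adds two bands and two discs. A step of type (D) adds two bands. A hexagon step joins six strip ends in pairs, so it adds six bands and at most six discs. If $n_D$ is the number of steps of type (D), then
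$$\chi(A^+)\leq6h-2n_D.$$
On the other hand, every boundary circle of $A^+$ contains the path traced by one of the endpoints, so there are at most $12h$ boundary circles. Every component of $A^+$ has genus at most one, since $A\subset\partial Y$. Thus $\chi(A^+)\geq-12h$, and $n_D\leq9h$.

Finally, no step creates a new component of $A$, so $A$ has at most $6h$ components. A connected subsurface of a torus has at most two essential boundary circles. Each step of type (C) contributes its own hole which is a meridian. So there are at most $12h$ such steps, and the total is at most $h+9h+12h$.
\end{proof}

By \eqref{eq:step} and Claims \ref{claim:free} and \ref{claim:count}, stage $U$ costs $O(hk^2)$. Moreover,
$$hk^2\leq12\,\Big(\max_ih_i(U)\Big)\Big(\min_ih_i(U)\Big)^2\leq12\,h_1(U)\,h_2(U)\,h_3(U).$$
Lemma \ref{lem:glue} completes the proof.
\end{proof}

\section{Crossing number and treewidth of satellites}

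\subsection{Crossing number}

It remains to choose the three components.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:diagram}]
Let $D$ be a diagram of $L$ with $N$ crossings, and fix the stages of Lemma \ref{lem:order}. Choose an ordered triple of distinct components uniformly at random. For every stage $U$,
$$\E\big[h_1(U)\,h_2(U)\,h_3(U)\big]\leq\frac{|H_U|^3}{w(w-1)(w-2)}\lesssim\frac{|H_U|^3}{w^3}.$$
Theorem \ref{thm:three} holds for every triple. Taking expectations and using Lemma \ref{lem:order}, we obtain
$$c(K)\lesssim\frac1{w^3}\sum_U|H_U|^3\lesssim\frac{N\cdot\tw(D)}{w^3},$$
which is Theorem \ref{thm:diagram}. Now take $N=c(L)$. Since $\tw(D)\lesssim\sqrt N$, we get $c(L)^{3/2}\gtrsim w^3c(K)$, which is Theorem \ref{thm:main}.
\end{proof}

\begin{remark}[Dependence on $w$]\label{rem:tight}
Drawing $w$ parallel copies of a minimal diagram of $K$ gives a link with $w^2c(K)$ crossings. So the factor $w^2$ in Theorem \ref{thm:main} is optimal for every $K$.
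\end{remark}

\subsection{Treewidth}

To bound treewidth we need not control the braiding, so any generic sweep will do.

\begin{proof}[Proof of Theorem \ref{thm:tw}]
Let $G$ be the graph of a diagram of $S$ with least treewidth, put $\tau=\tw(G)+1$, and order the edges by Lemma \ref{lem:order}. Choose a Morse function $\varphi$ on $S^2$ with distinct critical values, as follows. Its minima are the vertices of $G$. Next come its saddles, which are the midpoints of the edges in the given order, with the half-edges as descending arcs. Last come its maxima, one in each face.

For small $\delta>0$, define $f(x,z)=\varphi(x)+\delta z$ on $Q$. This function has no critical points. Each regular level is a graph over a set $\{|\varphi-s|\leq\delta\}$, so its components are planar surfaces with non-empty boundary. We take $\delta$ so small that $[s-\delta,s+\delta]$ contains at most one critical value of $\varphi$. We position $S$ so that $f$ is monotone along each half-edge.

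A component of a level of $f$ lies over one component of $\{\varphi\leq s+\delta\}$. If the latter contains no complete edge of $G$, then the level component meets $S$ at most four times. Otherwise, let $U$ be the stage in which its last edge was added. The level component then meets only half-edges of $H_U$, each at most once. In both cases it meets $S$ at most $48\tau$ times.

Perturb $T$ so that $f|_{\partial Y}$ is Morse with distinct critical values. Cut $Y$ along one level between each two consecutive critical values. By Lemma \ref{lem:weight}, we obtain slices of weight at most $k=48\tau/w$. Each piece is a product, a band piece, or the birth or death of a disc or of a hole. All of these meet $\partial Y$ in planar surfaces, so some slice has positive weight. Thus we have a slicing, and $k\geq2$.

For suitable markings, each capped piece has cost zero. For band pieces this is Lemma \ref{lem:band}. The others become products with vertical strands, or balls disjoint from $K$. The two markings assigned to a sphere from its two sides may differ. Since the mapping class group of a punctured sphere is generated by half twists, we can join them by a braid diagram in an annulus.

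This gives a diagram of $K$. It is cut by disjoint circles, each meeting it at most $k$ times, into regions with at most three boundary circles and at most one crossing. These regions form a tree. Assign to each region the ends of all the edges that meet it. The result is a tree decomposition with bags of size $O(k)$. Hence $\tw(K)\lesssim\tau/w\lesssim\tw(S)/w$.
\end{proof}

\begin{remark}
Theorem \ref{thm:tw} is tight for cables. The usual diagram of a $w$-strand cable replaces each crossing of $K$ by a $w\times w$ grid and inserts a braid on $w$ strands. This multiplies the treewidth by $O(w)$.
\end{remark}

\end{document}
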